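\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcounter{paragraphcount}[section]
\newcommand{\titledparagraph}[1]{\bigskip\noindent\refstepcounter{paragraphcount}\textbf{\thesection.\theparagraphcount.\ #1}}
\newcommand{\titledparagraphnonr}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\step}[2]{\medskip\textit{Step #1. #2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\triv}{\mathrm{Triv}}
\newcommand{\ver}{\mathrm{Vert}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lf}{\mathrm{lf}}

\title{A Short Proof of the Smooth Shioda--Tate Isomorphism}
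\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of Morariu's smooth Shioda--Tate isomorphism. For an elliptic fibration $\pi\colon M\to B$ over a closed curve, it identifies the group $\MW(\pi)$ of smooth sections up to isotopy with $H^2(M;\Z)$ modulo the trivial lattice. Away from the singular fibers, we read off the class of a section from the jumps of its elliptic logarithm. At a singular fiber, injectivity comes from a contour integral and surjectivity from maximizing a quadratic function. The argument treats all types of singular fibers at once and uses no sheaf cohomology or spectral sequences.
\end{abstract}

\section{Introduction}

Our goal is a simpler proof of the following result of Morariu \cite[Theorem 1.1]{Mor26b}. The terms in it are defined below.

\begin{theorem}[\textbf{Smooth Shioda--Tate isomorphism}]\label{thm: main}
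For every elliptic fibration $\pi\colon M\to B$ over a closed curve, with smooth zero-section $\sigma_0$, the map
\[
    \Phi\colon \MW(\pi)\to H^2(M;\Z)/\triv(\pi),\qquad
    [\sigma]\mapsto [\PD_M(\sigma(B))-\PD_M(\sigma_0(B))]
\]
is an isomorphism of groups.
\end{theorem}

\titledparagraph{Main Objects.}
Our hypotheses are those of \cite{Mor26b}. An \textit{elliptic fibration} is a proper holomorphic surjection $\pi\colon M\to B$ from a complex surface to a connected complex curve, with general fiber a smooth curve of genus $1$. It is required to be relatively minimal, to have a singular fiber, and to carry a smooth section $\sigma_0$. The surface $M$ need not be algebraic, and $\pi$ need not have a holomorphic section.

Fiberwise addition with origin $\sigma_0$ makes the smooth sections of $\pi$ into an abelian group. Its quotient by isotopy through sections is the \textit{smooth Mordell--Weil group} $\MW(\pi)$. The \textit{trivial lattice} $\triv(\pi)\subset H^2(M;\Z)$ is spanned by the Poincar\'e duals of $\sigma_0(B)$ and of the irreducible components of the fibers.

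\titledparagraph{Proof Strategy.}
A \textit{logarithm} of a section $\sigma$ is a section $v$ of the bundle of Lie algebras of the fibers with $\exp(v)=\sigma$. A logarithm defined on all of $B$ gives the isotopy $s\mapsto\exp(sv)$ from $\sigma_0$ to $\sigma$. The proof has three ingredients.

\step{1}{Cut the base open.} Remove the critical values and cut what remains into a disk. On this disk every section has a logarithm, and its jumps across the cuts give the cohomology class of the section. This classifies sections away from the singular fibers (Proposition~\ref{prop: bundle}).

\step{2}{Extend logarithms over the singular fibers.} A single-valued logarithm of a holomorphic section has a removable singularity at a critical value, because its negative Laurent coefficients are periods of holomorphic $2$-forms over curves (Lemma~\ref{lem: removable}). This gives injectivity.

\step{3}{Find local sections.} Modulo fiber components, a class of degree $1$ agrees near each singular fiber with the class of a local section. The right combination of components is the one that maximizes a quadratic function (Lemma~\ref{lem: local section}). This gives surjectivity.

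\titledparagraph{Related Work.}
The group $\MW(\pi)$ is due to Farb and Looijenga \cite{FL24}, who computed it for fibrations over $\mathbb{P}^1$ with nodal fibers. Hacking and Keating \cite{HK21} had obtained a symplectic counterpart. Morariu computed the narrow subgroup for arbitrary singular fibers in \cite{Mor26a} and proved Theorem~\ref{thm: main} in \cite{Mor26b}. Its holomorphic model is the Shioda--Tate theorem \cite[Theorem 6.5]{SS19}.

We take from \cite{Mor26b} the idea of first deleting the singular fibers. The statement of Proposition~\ref{prop: bundle} is also essentially that of \cite[Proposition 3.2]{Mor26b}, where it is proved with sheaf cohomology, the Leray spectral sequence and a \v{C}ech computation. The two lemmas of Section~\ref{section: local} replace the local analysis in \cite[Section 4]{Mor26b}, which compares component groups with monodromy type by type and inspects the inverses of the ADE Cartan matrices. We also avoid the obstruction map of \cite[Section 5]{Mor26b} and its comparison with a connecting homomorphism. No result of \cite{Mor26a,Mor26b} is used. Beyond the group law, which is needed to state the theorem, our only inputs from surface theory are the canonical bundle formula, adjunction and Zariski's lemma.

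The individual devices have classical sources. The jumps of a logarithm represent the cohomology class of a normal function; see Cox and Zucker \cite{CZ79} for elliptic surfaces. Lemma~\ref{lem: removable} can also be extracted from Kodaira's explicit models of the singular fibers \cite{Kod63}. Lemma~\ref{lem: local section} is a form of the known correspondence between components of multiplicity $1$ and the discriminant group of a fiber \cite{SS19}. Its proof adapts the usual way of moving a weight into the fundamental chamber of an affine Weyl group; this group action is described for elliptic surfaces by Heckman and Looijenga \cite{HL02}. A different way of producing continuous sections from homology classes, by summing intersection points in each fiber, appears in \cite{BKV24,KS25}.

\titledparagraph{Outline.}
Section~\ref{section: background} states the standard facts we rely on. Section~\ref{section: bundle} carries out Step 1, and Section~\ref{section: local} carries out Steps 2 and 3. Section~\ref{section: proof} deduces Theorem~\ref{thm: main}.

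\titledparagraphnonr{Computational Resource Disclosure.}
This paper was written by an AI system. The proofs involve no machine computation.

\section{Background on Elliptic Fibrations}\label{section: background}

\noindent\textbf{Notation and Conventions:}
The base $B$ is closed, and (co)homology has integer coefficients. Let $\Sigma\subset B$ be the finite, nonempty set of critical values. For $U\subset B$ put $M_U\coloneqq\pi^{-1}(U)$. Write $B^*\coloneqq B-\Sigma$ and $M^*\coloneqq M_{B^*}$. If $D$ is a disk around $t\in\Sigma$, it is understood to contain no other critical value, and $D^*\coloneqq D-\{t\}$.

For a smooth section $\sigma$ over an open set $U$, let $\cl(\sigma)\in H^2(M_U)$ be the Poincar\'e dual of the properly embedded surface $\sigma(U)$. This class is invariant under isotopy and compatible with shrinking $U$. The \textit{degree} of a class in $H^2(M_U)$ is its value on a fiber, so $\cl(\sigma)$ has degree $1$. We identify fiber components with their Poincar\'e duals and let $\ver(\pi)\subset H^2(M)$ be the span of the components of the singular fibers. Its elements have degree $0$. It contains the fiber class because $\Sigma\neq\emptyset$, so
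\[
    \triv(\pi)=\Z\,\cl(\sigma_0)\oplus\ver(\pi).
\]

\subsection{The Exponential Map}
Let $M^\#\subset M$ be the open set where $d\pi\ne0$. By the chain rule, every section takes values in $M^\#$. In particular, every fiber has a component of multiplicity $1$.

\begin{lemma}\label{lem: holomorphic}
Every smooth section $\sigma$ of $\pi$ is isotopic to one that is holomorphic near $\Sigma$.
\end{lemma}
\begin{proof}
For $t\in\Sigma$, choose a coordinate bidisk centered at $\sigma(t)$ in which $\pi(z,w)=z$. On a small disk, $\sigma(z)=(z,f(z))$. Let $\chi$ be a cutoff function supported in that disk and equal to $1$ near $z=0$. The required isotopy is $(z,(1-s\chi(z))f(z))$ for $0\le s\le1$.
\end{proof}

As in \cite{Mor26b}, we take $\sigma_0$ to be holomorphic near $\Sigma$. Moving $\sigma_0$ by an isotopy changes neither $\cl(\sigma_0)$ nor the addition of isotopy classes, so nothing is lost.

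The smooth fibers are complex tori with origin $\sigma_0$. By Kodaira \cite[Theorem 9.1]{Kod63}, their group law extends to make $M^\#\to B$ a smooth family of abelian complex Lie groups, holomorphic over any disk on which $\sigma_0$ is holomorphic. Let $E\coloneqq\sigma_0^*(\ker d\pi)$ be the complex line bundle of Lie algebras. The fiberwise exponential map
\[
    \exp\colon E\to M^\#
\]
is smooth, additive on each fiber, and holomorphic over those same disks. Over $B^*$ it is a covering map and a local diffeomorphism. Its kernel there is the local system of period lattices $\Lambda\subset E$, with $\Lambda_b=H_1(M_b)$.

\subsection{Standard Facts}
Let $M_t=\sum m_iC_i$ be a singular fiber, written as a divisor.

\begin{enumerate}[(F1)]
    \item\label{fact: canonical} \textit{Canonical bundle formula} \cite[Theorem V.12.1]{BHPV}. Since $\pi$ is relatively minimal and has no multiple fibers, $K_M$ is the pullback of a holomorphic line bundle on $B$. Hence $M_D$ carries a nowhere vanishing holomorphic $2$-form for every small disk $D$. Also $K_M\cdot C_i=0$, so adjunction gives $C_i^2\ge-2$.

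    \item\label{fact: zariski} \textit{Zariski's lemma} \cite[Lemma III.8.2]{BHPV}. The intersection form on $\bigoplus\Z C_i$ is negative semidefinite. Its radical consists of the multiples of $M_t$.

    \item\label{fact: retract} \textit{Topology of a fiber.} As for any compact complex curve, $H_2(M_t)$ is free on the $C_i$ and $H^2(M_t)$ is its dual. The pair $(M,M_t)$ can be triangulated \cite{Loj64}, so $M_t$ is a deformation retract of arbitrarily small neighborhoods. Since $\pi$ is proper, each of these contains $M_D$ for some disk $D$ around $t$.

    \item\label{fact: lf} \textit{Locally finite (Borel--Moore) homology} \cite[\S19.1]{Ful98}. For an oriented $4$-manifold $Y$, Poincar\'e duality identifies $H_2^\lf(Y)$ with $H^2(Y)$, compatibly with restriction to open subsets. A closed subset $Z\subset Y$ gives an exact sequence
    \[
        H_3^\lf(Y-Z)\to H_2^\lf(Z)\to H_2^\lf(Y)\to H_2^\lf(Y-Z).
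    \]
\end{enumerate}

Taking $Y=M$ and $Z=M_\Sigma$ in the last sequence shows that
\begin{equation}\label{eq: kernel}
    \ker\big(H^2(M)\to H^2(M^*)\big)=\ver(\pi).
\end{equation}

\section{Sections away from the Singular Fibers}\label{section: bundle}

For a section $v$ of $E$ over an oriented curve or surface $W$, let $\langle v\rangle$ denote the chain
\[
    [0,1]\times W\to M,\qquad (s,b)\mapsto\exp(sv(b)).
\]

\begin{proposition}[\textbf{Sections of the torus bundle}]\label{prop: bundle}
Let $U$ be $B^*$ or a punctured disk $D^*$, and let $\sigma,\tau$ be smooth sections of $\pi$ over $U$.
\begin{enumerate}[$(i)$]
    \item $\cl(\sigma+\tau)=\cl(\sigma)+\cl(\tau)-\cl(\sigma_0)$ in $H^2(M_U)$.
    \item $\cl(\sigma)=\cl(\tau)$ if and only if $\tau=\sigma+\exp(v)$ for a smooth section $v$ of $E$ over $U$.
    \item Every class of degree $1$ in $H^2(M_U)$ is the class of a smooth section over $U$.
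\end{enumerate}
\end{proposition}

\begin{proof}
Choose disjoint, properly embedded, oriented lines $\ell_1,\dots,\ell_r\subset U$ whose complement $P$ is an open disk. For $D^*$ take one radius. For $B^*$ take the open edges of a cell decomposition of $B$ with vertex set $\Sigma$ and a single face. Cutting $U$ along these lines gives a contractible surface $\bar P$ with interior $P$ and oriented boundary $\sum_k(\ell_k^+-\ell_k^-)$. We pull $E$ and $\Lambda$ back along the proper gluing map $\bar P\to U$.

Since $\bar P$ is contractible, $\sigma$ has a smooth logarithm $v$ over $\bar P$. Its values on the two sides of a cut differ by a period, so it has a \textit{jump}
\[
    j(v)\coloneqq\big(v|_{\ell_k^+}-v|_{\ell_k^-}\big)_k\ \in\ J\coloneqq\bigoplus_k\Lambda(\ell_k).
\]

We have $M_P\cong\R^2\times T^2$ and $M_{\ell_k}\cong\R\times T^2$. By the K\"unneth formula, $\lambda\mapsto\langle\lambda\rangle$ therefore gives isomorphisms $\Lambda(\bar P)\cong H_3^\lf(M_P)$ and $\Lambda(\ell_k)\cong H_2^\lf(M_{\ell_k})$. Now
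\begin{equation}\label{eq: boundary}
    \partial\langle v\rangle=\sigma(U)-\sigma_0(U)-\sum_k\Big(\langle v|_{\ell_k^+}\rangle-\langle v|_{\ell_k^-}\rangle\Big).
\end{equation}
The $k$-th summand is a cycle in $M_{\ell_k}$, swept out by loops in the fibers whose homology class is $v|_{\ell_k^+}-v|_{\ell_k^-}$. So the sum represents $j(v)\in J$.

Apply \ref{fact: lf} to $Y=M_U$ and $Z=\bigcup_k M_{\ell_k}$. The first map is computed by \eqref{eq: boundary} with $\sigma=\sigma_0$, and the last is restriction to $H^2(M_P)=H^2(T^2)$. We obtain the exact sequence
\begin{equation}\label{eq: exact}
    \Lambda(\bar P)\xrightarrow{\ -j\ }J\xrightarrow{\ c\ }H^2(M_U)\xrightarrow{\ \deg\ }\Z.
\end{equation}
For arbitrary $\sigma$, equation \eqref{eq: boundary} says that
\begin{equation}\label{eq: class}
    \cl(\sigma)-\cl(\sigma_0)=c(j(v)).
\end{equation}

$(i)$ This follows from \eqref{eq: class}, since a sum of logarithms is a logarithm of the sum.

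$(ii)$ By $(i)$, it suffices to show that $\cl(\sigma)=\cl(\sigma_0)$ exactly when $\sigma$ has a logarithm over $U$. Such a logarithm has no jump, which gives one direction. Conversely, if $c(j(v))=0$, then $j(v)=j(\lambda)$ for some $\lambda\in\Lambda(\bar P)$ by \eqref{eq: exact}. The logarithm $v-\lambda$ has no jump, so it descends to a continuous logarithm over $U$. It is smooth because $\exp$ is a local diffeomorphism.

$(iii)$ By \eqref{eq: exact} and \eqref{eq: class}, it suffices to realize every $(\mu_k)\in J$ as a jump. Choose disjoint closed collars $\ell_k^+\times[0,1]\subset\bar P$ and extend $\mu_k$ over the $k$-th collar as a section of $\Lambda$. Let $\chi\colon[0,1]\to\R$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. Put $v=\chi\mu_k$ on the $k$-th collar and $v=0$ elsewhere. Then $\exp(v)=\sigma_0$ near $\partial\bar P$, so $\exp(v)$ descends to a smooth section over $U$, and $j(v)=(\mu_k)$.
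\end{proof}

\section{Sections near a Singular Fiber}\label{section: local}

Throughout this section, fix $t\in\Sigma$ and write $M_t=\sum m_iC_i$.

\subsection{Logarithms Extend}

\begin{lemma}[\textbf{Removable singularities}]\label{lem: removable}
Let $D$ be a disk around $t$ over which $\sigma_0$ is holomorphic, and let $\sigma$ be a holomorphic section over $D$. Then every continuous logarithm $v$ of $\sigma$ over $D^*$ extends to a holomorphic section of $E$ over $D$.
\end{lemma}

\begin{proof}
Over $D^*$ the map $\exp$ is a local biholomorphism, so $v$ is holomorphic. Shrinking $D$, choose a coordinate $z$ centered at $t$ and, by \ref{fact: canonical}, a nowhere vanishing holomorphic $2$-form $\Omega$ on $M_D$. On $M_D\cap M^\#$ write $\Omega=dz\wedge\omega$, where $\omega$ is a nowhere vanishing holomorphic section of the dual of $\ker d\pi$. Along $\sigma_0$ the form $\omega$ trivializes $E$ over $D$. It thus suffices to show that the holomorphic function $g(z)\coloneqq\omega(v(z))$ on $D^*$ extends over $0$.

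By \ref{fact: retract}, there is a closed disk $\Delta=\{|z|\le\rho\}\subset D$ such that $M_\Delta$ lies in a neighborhood $N\subset M_D$ that deformation retracts onto $M_t$. Let $A\coloneqq\langle v|_{\partial\Delta}\rangle$ be the annulus $(s,z)\mapsto\exp(sv(z))$. Its tangent vector $\partial A/\partial s$ is vertical and is a translate of $v(z)$. On a smooth fiber, $\omega$ is a holomorphic $1$-form and hence translation invariant. Therefore
\[
    A^*\Omega=g(z)\,dz\wedge ds.
\]

The chain $S\coloneqq A-\sigma(\Delta)+\sigma_0(\Delta)$ is a cycle in $N$, so it is homologous in $M_D$ to a linear combination of the $C_i$. For $k\ge0$, the holomorphic $2$-form $z^k\Omega$ is closed and vanishes on every complex curve. In particular, it vanishes on the $C_i$, on $\sigma(\Delta)$ and on $\sigma_0(\Delta)$. Hence
\[
    0=\int_Sz^k\Omega=\int_Az^k\Omega=\pm\oint_{|z|=\rho}z^kg(z)\,dz\qquad\text{for all }k\ge0.
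\]
So the Laurent series of $g$ has no negative powers.
\end{proof}

\subsection{Classes of Degree One Come from Local Sections}

\begin{lemma}[\textbf{Local sections}]\label{lem: local section}
Let $x\in H^2(M)$ have degree $1$. There are an integral combination $V$ of the $C_i$, a disk $D$ around $t$ and a section $\sigma_t$ over $D$ such that $(x+V)|_{M_D}=\cl(\sigma_t)$.
\end{lemma}

\begin{proof}
Put $m\coloneqq\sum m_i$. For a divisor $V=\sum n_iC_i$ with $n_i\in\Z$, define
\[
    q(V)\coloneqq V^2+2\,x\cdot V-\frac2m\sum_i n_i.
\]
Since $x\cdot M_t=1$, we have $q(V+M_t)=q(V)$. Thus $q$ is a function on the lattice $(\bigoplus\Z C_i)/\Z M_t$. Its quadratic part is negative definite by \ref{fact: zariski}, so it attains a maximum at some $V$. Put $y\coloneqq x+V$. Using $C_i^2\ge-2$ from \ref{fact: canonical}, we get
\[
    0\ \ge\ q(V-C_i)-q(V)\ =\ C_i^2-2\,y\cdot C_i+\frac2m\ >\ -2-2\,y\cdot C_i .
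\]
So each integer $y\cdot C_i$ is nonnegative. As $\sum m_i\,(y\cdot C_i)=1$, there is an index $a$ with $m_a=1$, $y\cdot C_a=1$ and $y\cdot C_i=0$ for $i\ne a$.

Because $m_a=1$, a general point of $C_a$ lies in $M^\#$. Let $\sigma_t$ be a local holomorphic section through such a point. It meets $M_t$ only there, and transversally, so $\cl(\sigma_t)$ and $y$ take the same value on every $C_i$. By \ref{fact: retract}, the two classes agree on $M_t$, and hence on $M_D$ for a small enough disk $D$.
\end{proof}

\section{The Smooth Shioda--Tate Isomorphism}\label{section: proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Isotopic sections are homologous, so $\Phi$ is well defined.

\step{1}{$\Phi$ is a homomorphism.}
For sections $\sigma,\tau$ of $\pi$, the class $\cl(\sigma+\tau)-\cl(\sigma)-\cl(\tau)+\cl(\sigma_0)$ vanishes on $M^*$ by Proposition~\ref{prop: bundle}$(i)$. By \eqref{eq: kernel}, it lies in $\ver(\pi)\subset\triv(\pi)$.

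\step{2}{$\Phi$ is injective.}
Suppose that $\Phi([\sigma])=0$. By Lemma~\ref{lem: holomorphic}, we may take $\sigma$ to be holomorphic near $\Sigma$. The class $\cl(\sigma)-\cl(\sigma_0)$ lies in $\triv(\pi)$ and has degree $0$, so it lies in $\ver(\pi)$ and vanishes on $M^*$. By Proposition~\ref{prop: bundle}$(ii)$, $\sigma$ has a smooth logarithm $v$ over $B^*$. By Lemma~\ref{lem: removable}, $v$ extends smoothly to $B$, and $\exp(v)=\sigma$ on all of $B$ by continuity. Then $s\mapsto\exp(sv)$ is an isotopy from $\sigma_0$ to $\sigma$.

\step{3}{$\Phi$ is surjective.}
Since $\cl(\sigma_0)\in\triv(\pi)$, every element of $H^2(M)/\triv(\pi)$ has a representative $x$ of degree $1$. Apply Lemma~\ref{lem: local section} at each critical value; adding components of one fiber does not change $x$ near the others. After changing $x$ by an element of $\ver(\pi)$, we obtain disjoint disks $D_t$ and sections $\sigma_t$ over $D_t$ with
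\[
    x|_{M_{D_t}}=\cl(\sigma_t)\qquad\text{for all }t\in\Sigma.
\]

By Proposition~\ref{prop: bundle}$(iii)$, there is a section $\tau$ over $B^*$ with $\cl(\tau)=x|_{M^*}$. Over $D_t^*$ the sections $\tau$ and $\sigma_t$ have the same class. Proposition~\ref{prop: bundle}$(ii)$ therefore gives $\sigma_t=\tau+\exp(v_t)$ for a smooth section $v_t$ of $E$ over $D_t^*$. Choose cutoff functions $\chi_t$, compactly supported in $D_t$ and equal to $1$ near $t$, and set
\[
    \sigma\coloneqq\tau+\exp\Big(\sum_{t\in\Sigma}\chi_tv_t\Big)\qquad\text{over }B^*.
\]
This section coincides with $\sigma_t$ near each $t$, so it extends to a smooth section over $B$. By Proposition~\ref{prop: bundle}$(ii)$, its class on $M^*$ is $\cl(\tau)=x|_{M^*}$. Hence $\cl(\sigma)-x\in\ver(\pi)$ by \eqref{eq: kernel}, and $\Phi([\sigma])=[x]$.
\end{proof}

\end{document}
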